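\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\oo}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\sO}{\widetilde O}
\newcommand{\la}{\lambda}
\newcommand{\res}{\operatorname{Res}}

\begin{document}
\title{Resultants modulo prime powers in softly linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Resultant, discriminant, local field, elementary divisors, linear recurrence}
\subjclass[2020]{Primary 68W30; Secondary 11Y16, 13P15, 94A55}

\begin{abstract}
We give a deterministic algorithm for the resultant of two polynomials of degree at most $d$. Over $\F[t]/(t^k)$ it takes $\sO(dk)$ operations in the field $\F$, in every characteristic. Over $\Z/N\Z$ it takes $\sO(d\log N)$ bit operations, and the factorization of $N$ is not required. The same bounds hold for elementary divisors, for division modulo a monic polynomial, and for the shortest linear recurrence of a sequence. Over a local field, the valuation of a resultant is obtained at a cost governed by the largest elementary divisor alone.
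\end{abstract}

\maketitle

\section*{Introduction}
Over a field, Euclid's algorithm yields both the resultant of two polynomials of degree $d$ and the shortest linear recurrence satisfied by $d$ given terms. D.~Knuth and A.~Sch\"onhage found a divide and conquer form of this algorithm for integers, and R.~Moenck adapted it to polynomials. As a consequence, both problems can be solved in $\sO(d)$ operations \cite{bgy}, \cite[Ch.~11]{gg}. Here $\sO(T)$ means $O(T\log^c(2T))$ for an absolute constant $c$.

In computations with $p$-adic fields or germs of plane curves, the coefficients lie in $\Z/p^k\Z$ or $\F[t]/(t^k)$. The input has about $dk$ digits, and the problem is to keep the cost softly linear in this number. Euclid's algorithm breaks down at the first nilpotent leading coefficient. One can lift the data to $\Z$ or $\F[t]$ and compute exactly, but the classical algorithms then take $\sO(d^2k)$ operations on digits.

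J.~Reeds and N.~Sloane solved the recurrence problem modulo an integer of known factorization, in time quadratic in the number of terms \cite{rs}. S.~G.~Hyun, V.~Neiger and \'E.~Schost studied recurrences over $\F[t]/(t^k)$, with costs that are superlinear in $k$ in the worst case \cite{hns}. For resultants, C.~Fieker, T.~Hofmann and C.~Sircana extended Euclid's algorithm to principal Artinian rings \cite{fhs}, and X.~Caruso stabilized the $p$-adic subresultant algorithm \cite{car}. Both methods are quadratic in $d$. G.~Villard obtained a randomized, almost linear algorithm for generic bivariate polynomials over a finite field \cite{vil}. The work closest to ours is that of G.~Moroz and \'E.~Schost \cite{ms}. They reach the bound $\sO(dk)$ over $\F[t]/(t^k)$, when the characteristic of $\F$ is zero or at least $k$. Their method solves a differential equation in $t$, so it covers neither small characteristic nor $\Z/p^k\Z$.

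In this paper we obtain the bound $\sO(dk)$ for both problems and both kinds of rings, deterministically and for all inputs (Theorem \ref{threc} and Corollary \ref{trunc}). The result extends to $\Z/N\Z$ for any integer $N$, whose factorization need not be known (Theorem \ref{thN}). There is also a gain in characteristic zero. To find the valuation $\delta$ of a resultant by truncation one needs $k>\delta$, which gives the cost $\sO(d\delta)$. For a monic polynomial and a polynomial of smaller degree, we find $\delta$ and the first $n$ significant digits at cost $\sO(d(\la+n))$, where $\la$ is the largest valuation of an elementary divisor (Corollary \ref{valuation}). The number $\la$ may be as small as $\delta/d$.

The recursion halves the precision instead of the degree. A rational function known modulo $\pi^e$, where $\pi=p$ or $t$, can be put in lowest terms. We show that this reduced fraction can be corrected into an exact Pad\'e approximant without changing its expansion modulo $\pi^e$. The approximant then defines a change of variable with integral coefficients, which removes the first $e$ digits from the problem. The change of variable is the usual one for a block of a continued fraction. Proceeding by well conditioned blocks is familiar from the look-ahead methods of numerical analysis \cite{cm}.

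In section 1 we introduce reduced fractions. In section 2 we study the change of variable, and we prove the Theorems of the composition and of the lifting. Section 3 deals with recurrences and division, and section 4 with resultants. All our bounds depend on the working precision; they do not give a softly linear algorithm for the complete resultant over $\Z$ or $\F[t]$.

\tableofcontents

\section{Fractions over a discrete valuation ring}
\subsection{Conventions}\label{conv}
Let $\oo$ be a complete discrete valuation ring and $\pi$ a nonzero element of its maximal ideal. We normalize the valuation by $v(\pi)=1$, and we put $\oo_k=\oo/\pi^k\oo$. The algebraic statements of sections 1 and 2 hold in this generality, which will be needed in section \ref{secN}.

Until then, all statements about algorithms refer to one of two cases.
\begin{itemize}
\item $\oo=\F[[t]]$ and $\pi=t$, for any field $\F$. The unit of cost is an arithmetic operation or a zero test in $\F$.
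\item $\oo=\Z_p$ and $\pi=p$. The unit of cost is $\sO(\log p)$ bit operations.
\end{itemize}

We use the following standard facts \cite[Chs.~8--11]{gg}. For polynomials of degree $O(d)$ over $\oo_k$, a product and a division by a monic polynomial cost $\sO(dk)$. So does the computation of $O(d)$ terms of a quotient of power series, if the denominator has an invertible first coefficient. By Newton's iteration, so does the inversion of a unit of $\oo_k[x]/\langle f\rangle$, for $f$ monic, once the inverse modulo $\pi$ is known. Over the field $\oo_1$, the fast Euclidean algorithm gives at cost $\sO(d)$ all partial quotients, the leading coefficients of all remainders, and any one remainder with its B\'ezout coefficients.

\medskip
\noindent{\bf Notation. }{\it Let $\cS=x^{-1}\oo[[x^{-1}]]$. The terms of $s=\sum_{i\ge0}s_ix^{-i-1}\in\cS$ are $s_0,s_1,\dots$ Two series \emph{agree to $n$ terms modulo $\pi^k$} if their first $n$ terms are congruent modulo $\pi^k$.}

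\subsection{Exponents of a fraction}
For $f\in\oo[x]$ monic and any $g\in\oo[x]$, we denote by $\res(f,g)=\prod_{f(\theta)=0}g(\theta)$ the determinant of multiplication by $g$ on $\oo[x]/\langle f\rangle$.

\begin{definition}
A \emph{fraction} of degree $d\ge0$ is a pair $[g:f]$ of polynomials in $\oo[x]$, with $f$ monic of degree $d$ and $\deg g<d$. Its \emph{series} is $g/f\in\cS$. Its \emph{exponents} $\la_1\le\dots\le\la_d\le\infty$ are the valuations of the elementary divisors of multiplication by $g$ on $\oo[x]/\langle f\rangle$.
\end{definition}

The exponents determine the $\oo$-module $\oo[x]/\langle f,g\rangle$, and their sum is $v(\res(f,g))$. The only fraction of degree zero is $[0:1]$, and its resultant is $1$.

\begin{lemma}\label{rigid}
Let $[g:f]$ and $[a:b]$ be fractions of degrees $d$ and $m$.
\begin{enumerate}
\item If their series agree to $d+m$ terms modulo $\pi^k$, then $g/f\equiv a/b\pmod{\pi^k}$.
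\item If $g/f\equiv a/b\pmod{\pi^k}$, then the two fractions have the same exponents smaller than $k$, with the same multiplicities.
\end{enumerate}
\end{lemma}

\begin{proof}
In item 1, the polynomial $bg-af=bf\,(g/f-a/b)$ involves only negative powers of $x$ modulo $\pi^k$, so it vanishes modulo $\pi^k$.

The map $z\mapsto z/f$ embeds $\oo_k[x]/\langle f\rangle$ into $\oo_k((x^{-1}))/\oo_k[x]$. It carries the image of multiplication by $g$ onto the $\oo_k[x]$-submodule generated by $g/f$. This submodule depends only on the series modulo $\pi^k$. As an $\oo$-module, it is a direct sum of cyclic modules whose annihilators have valuations $k-\la_i$, one for each $\la_i<k$. This proves item 2.
\end{proof}

\subsection{Reduced fractions}
\begin{definition}
Let $k\ge1$. A fraction $[a:b]$ of degree $m$ is \emph{$k$-reduced} if $\pi^{k-1}\in\langle a,b\rangle$; that is, if all its exponents are at most $k-1$. A \emph{certificate} of this property is a polynomial $c$ of degree less than $m$ such that
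$$ca\equiv\pi^{k-1}\pmod{\langle b,\pi^k\rangle}.$$
\end{definition}

The last congruence depends only on $a,b,c$ modulo $\pi^k$.

\begin{lemma}\label{cofactors}
A fraction $[a:b]$ of degree $m$ is $k$-reduced if and only if it has a certificate. In this case there are unique polynomials $U,V\in\pi\oo[x]$ with
$$Ua+Vb=\pi^k,\qquad \deg U<m.$$
Given a certificate, and $a,b$ modulo $\pi^{k+n}$, they can be computed modulo $\pi^n$ at cost $\sO((m+1)(k+n))$.
\end{lemma}

\begin{proof}
For $m=0$ we have $U=0$ and $V=\pi^k$. Let $m>0$. A $k$-reduced fraction clearly has a certificate. Conversely, if $c$ is a certificate, the remainder of $ca$ modulo $b$ is $\pi^{k-1}w$, with $w\equiv1\pmod\pi$. Thus $w$ is invertible modulo $b$, and $\pi^{k-1}\in\langle a,b\rangle$. We take $U=\pi cw^{-1}\bmod b$ and $V=(\pi^k-Ua)/b$. These formulas give the cost, and uniqueness holds because $\res(b,a)\ne0$.
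\end{proof}

We call $U,V$ the \emph{cofactors} of the $k$-reduced fraction $[a:b]$.

\begin{lemma}\label{perturb}
Let $[g:f]$ be $k$-reduced and $n\ge1$. Let $[g':f']$ be a fraction with $f'\equiv f$ and $g'\equiv g$ modulo $\pi^{k+n-1}$. Then the two fractions have the same exponents, and $\res(f',g')/\res(f,g)\equiv1\pmod{\pi^n}$.
\end{lemma}

\begin{proof}
The two multiplication matrices $G,G'$, in the basis of powers of $x$, are congruent modulo $\pi^{k+n-1}$. Since $\pi^{k-1}G^{-1}$ is integral, $G'=G(I+\pi^nZ)$ for some integral matrix $Z$.
\end{proof}

\section{Composition and lifting}
Throughout this section, $[a:b]$ is an $e$-reduced fraction of degree $m$, with cofactors $U,V$. Thus $Ua+Vb=\pi^e$.

\subsection{The change of variable attached to a reduced fraction}
For $\sigma\in\cS$, the series $b-U\sigma$ belongs to $x^m(1+\cS)$, so it is a unit of $\oo((x^{-1}))$. We define
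$$\Psi(\sigma)=\frac ab+\frac{\pi^e\sigma}{b\,(b-U\sigma)}.$$

\begin{lemma}\label{psi}
The map $\Psi$ is a bijection from $\cS$ onto $a/b+\pi^ex^{-2m}\cS$, with inverse
\begin{equation}\label{inverse}
\frac ab+\pi^e\tau\ \longmapsto\ \frac{b^2\tau}{1+bU\tau}.
\end{equation}
Two series $\sigma,\sigma'$ agree to $n$ terms modulo $\pi^j$ if and only if $\Psi(\sigma),\Psi(\sigma')$ agree to $n+2m$ terms modulo $\pi^{e+j}$.
\end{lemma}

\begin{proof}
If $\tau\in x^{-2m}\cS$, then $b^2\tau$ and $bU\tau$ belong to $\cS$. Hence (\ref{inverse}) takes values in $\cS$, and substitution shows that it is inverse to $\Psi$. The last statement follows from
$$\Psi(\sigma)-\Psi(\sigma')=\frac{\pi^e(\sigma-\sigma')}{(b-U\sigma)(b-U\sigma')},$$
whose denominator lies in $x^{2m}(1+\cS)$.
\end{proof}

\begin{definition}
The \emph{composite} of $[a:b]$ with a fraction $[H:F]$ of degree $r$ is the fraction $[g:f]$ of degree $m+r$ given by
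$$f=bF-UH,\qquad g=aF+VH.$$
\end{definition}

These two equations are equivalent to
\begin{equation}\label{back}
\pi^eH=bg-af,\qquad \pi^eF=Ug+Vf.
\end{equation}
In particular $g/f-a/b=\pi^eH/(bf)$, which means that $g/f=\Psi(H/F)$. There is a converse, both exact and approximate.

\begin{lemma}\label{decompose}
Let $\sigma\in\cS$, and let $[g:f]$ be a fraction of degree $d$.
\begin{enumerate}
\item If $g/f=\Psi(\sigma)$, then (\ref{back}) defines a fraction $[H:F]$ of degree $d-m$, and $[g:f]$ is the composite of $[a:b]$ with $[H:F]$.
\item If $g/f\equiv\Psi(\sigma)\pmod{\pi^{e+j}}$, with $j\ge1$, then there is a fraction of degree $d-m$ whose series is congruent to $\sigma$ modulo $\pi^j$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases $g/f=a/b+\pi^e\tau$, with $\tau\in\cS$. The equations (\ref{back}) define polynomials $F,H$ over the field of fractions of $\oo$, and
$$H=bf\tau,\qquad F=\frac fb\,(1+bU\tau).$$
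The right-hand sides have integral coefficients, so $F,H\in\oo[x]$.

In item 1 we have $\tau\in x^{-2m}\cS$. Hence $F\in x^{d-m}(1+\cS)$ and $H\in x^{d-m}\cS$. Therefore $d\ge m$, and $[H:F]$ is a fraction of degree $d-m$. Its series is $\sigma$, by (\ref{inverse}). In item 2 the same statements hold modulo $\pi^j$, and we lift the resulting pair to a fraction of the same degree.
\end{proof}

\subsection{Theorem of the composition}
\begin{theorem}[Theorem of the composition]\label{thcomp}
Let $[g:f]$ be the composite of $[a:b]$ with a fraction $[H:F]$ of degree $r$. Then,
\begin{enumerate}
\item $\res(f,g)=(-1)^{mr}\pi^{er}\res(b,a)\res(F,H)$.
\item If $\res(F,H)\ne0$, the exponents of $[g:f]$ are those of $[a:b]$, followed by those of $[H:F]$ increased by $e$.
\item If $[H:F]$ is $j$-reduced, with cofactors $U',V'$, then $[g:f]$ is $(e+j)$-reduced, with certificate $(U'b+V'U)/\pi$.
\end{enumerate}
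\end{theorem}

\begin{proof}
Item 1 is trivial for $r=0$, so let $r>0$ and $d=m+r$. The polynomials $f$ and $bF$ are monic of degree $d$ and congruent modulo $H$. Hence $\res(f,H)=\res(bF,H)$. By (\ref{back}),
\begin{align*}
\res(f,b)\res(f,g)&=\res(f,\pi^eH)=\pi^{ed}\res(b,H)\res(F,H),\\
\pi^{em}\res(b,H)&=\res(b,-af)=(-1)^{m+md}\res(b,a)\res(f,b).
\end{align*}
Since $m+md\equiv mr\pmod 2$, we obtain item 1 multiplied by $\res(f,b)$. This is a polynomial identity in the coefficients of $F$ and $H$. The factor $\res(f,b)=\pm\res(b,UH)$ does not vanish for $H=1$, so it can be cancelled.

Let us prove item 2. We have $g/f\equiv a/b\pmod{\pi^e}$. By Lemma \ref{rigid}, the first $m$ exponents $\la_1,\dots,\la_m$ of $[g:f]$ are those of $[a:b]$, and the other $r$ are at least $e$. Let $M=\oo[x]/\langle f,g\rangle$. By (\ref{back}), the cyclic $\oo[x]$-module $\pi^eM$ is killed by $F$ and $H$, and we get a surjection
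$$\oo[x]/\langle F,H\rangle\longrightarrow\pi^eM.$$
By item 1, $\sum_{i>m}(\la_i-e)=v(\res(F,H))$, so the two modules have the same finite length. Thus the surjection is an isomorphism. The $r$ numbers $\la_i-e$, for $i>m$, are therefore the exponents of $[H:F]$.

Finally, we multiply $U'H+V'F=\pi^j$ by $\pi^e$ and use (\ref{back}):
$$(U'b+V'U)\,g+(V'V-U'a)\,f=\pi^{e+j}.$$
Both coefficients are divisible by $\pi$, and the first has degree less than $m+r$. This proves item 3.
\end{proof}

\subsection{Theorem of the lifting}
A series congruent to $a/b$ modulo $\pi^e$ lies in the image of $\Psi$ only if its first $2m$ terms are exactly those of $a/b$. We now show that $[a:b]$ can be corrected so that this holds. The iteration converges from the precision $e$ that we already have, even though $v(\res(b,a))$ may be much larger than $e$.

\begin{theorem}[Theorem of the lifting]\label{thlift}
Let $s\in\cS$ satisfy $s\equiv a/b\pmod{\pi^e}$. Then there is an $e$-reduced fraction $[a^*:b^*]$ of degree $m$ such that
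$$s\in a^*/b^*+\pi^ex^{-2m}\cS.$$
Let $n\ge e$. Such a fraction can be computed modulo $\pi^n$, with a certificate, at cost $\sO((m+1)n)$. The input consists of $[a:b]$, a certificate, and the first $2m$ terms of $s$ modulo $\pi^{e+n}$.
\end{theorem}

\begin{proof}
We may assume $m>0$. For $j\ge1$, consider the following condition on an $e$-reduced fraction $[a:b]$ of degree $m$:
\begin{itemize}
\item[$(C_j)$] the series $s$ and $a/b$ are congruent modulo $\pi^e$, and they agree to $2m$ terms modulo $\pi^{e+j-1}$.
\end{itemize}
The given fraction satisfies $(C_1)$. We show how to pass from $(C_j)$ to $(C_{2j})$.

The polynomial part of $b^2(s-a/b)$ depends only on the first $2m$ terms of $s-a/b$. It therefore has the form $\pi^{e+j-1}z$, with $z\in\oo[x]$ and $\deg z<2m$. Put
$$\beta=-\pi^{j-1}Uz\bmod b,\qquad \alpha=(\pi^{e+j-1}z+a\beta)/b.$$
The last division is exact because $Ua\equiv\pi^e\pmod b$. Both $\alpha$ and $\beta$ have degree less than $m$. They are divisible by $\pi^j$, because $\pi$ divides $U$. The fraction $[a':b']=[a+\alpha:b+\beta]$ satisfies
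\begin{equation}\label{cross}
a'b-ab'=\pi^{e+j-1}z.
\end{equation}
Thus $a'/b'\equiv a/b\pmod{\pi^e}$. Also, modulo $x^{-2m}\cS$,
$$s-\frac{a'}{b'}\equiv\pi^{e+j-1}z\left(\frac1{b^2}-\frac1{bb'}\right)=\frac{\pi^{e+j-1}z\beta}{b^2b'},$$
and the last series is divisible by $\pi^{e+2j-1}$.

It remains to check that $[a':b']$ is $e$-reduced. By (\ref{cross}),
$$b\,(Ua'+Vb')=\pi^e(b'+\pi^{j-1}Uz).$$
The last factor is congruent to $b$ modulo $\pi$. As $b$ is monic, we get $Ua'+Vb'=\pi^ew$, with $w\in\oo[x]$ and $w\equiv1\pmod\pi$. Hence $(U/\pi)w^{-1}\bmod b'$ is a certificate of $[a':b']$, and $(C_{2j})$ holds.

The iteration started at a fraction satisfying $(C_j)$ converges to a fraction $[a^*:b^*]$ congruent to it modulo $\pi^j$. The limit inherits the certificate of any iterate with $j\ge e$. It satisfies all the conditions $(C_j)$, which proves the first statement.

For $j\le n$, the condition $(C_j)$ and the certificate depend only on $a,b,s$ modulo $\pi^{e+n}$. We may therefore truncate these data modulo $\pi^{e+n}$ before each step. Every step then uses degrees $O(m)$ and precision $O(n)$, and costs $\sO(mn)$ by Lemma \ref{cofactors}. After $\lceil\log_2n\rceil$ steps we have a fraction satisfying $(C_n)$. It is congruent modulo $\pi^n$ to the limit of the exact iteration started from it.
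\end{proof}

\section{Linear recurrences}
\subsection{Theorem of the recurrence}
Let $s_0,\dots,s_{n-1}\in\oo_k$. A monic polynomial $b=\sum_jb_jx^j$ of degree $m$ is a \emph{recurrence} for this sequence if
$$\sum_{j=0}^mb_js_{i+j}=0,\qquad 0\le i<n-m.$$
We say that a fraction \emph{generates} the sequence if the first $n$ terms of its series reduce to $s_0,\dots,s_{n-1}$. The recurrences are exactly the denominators of the generating fractions: as a numerator one may take the polynomial part of $b\sum_is_ix^{-i-1}$. The least degree of a recurrence is at most $n$.

\begin{theorem}[Theorem of the recurrence]\label{threc}
Given $s_0,\dots,s_{n-1}\in\oo_k$, one can compute modulo $\pi^k$, at cost $\sO(nk)$, a generating fraction of least degree which is $k$-reduced, together with a certificate.
\end{theorem}

\begin{proof}
For $k=1$ this is classical. The first convergent of the continued fraction of $\sum_is_ix^{-i-1}$ that generates the sequence has least degree \cite{mil}. Its numerator and denominator are coprime, and the fast Euclidean algorithm provides them with a B\'ezout relation.

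Let $k>1$ and $e=\lceil k/2\rceil$. The algorithm is as follows.
\begin{enumerate}
\item By a recursive call modulo $\pi^e$, find an $e$-reduced fraction of least degree $m$ that generates the sequence modulo $\pi^e$. Let $s\in\cS$ be obtained from its series by replacing the first $n$ terms with lifts of $s_0,\dots,s_{n-1}$.
\item Apply the Theorem of the lifting to $s$. This gives an $e$-reduced fraction $[a:b]$ of degree $m$ with $s\in a/b+\pi^ex^{-2m}\cS$. Let $U,V$ be its cofactors. If $2m\ge n$, return $[a:b]$, with the certificate $\pi^{k-e-1}U$.
\item Otherwise, compute the first $n-2m$ terms of $\sigma=\Psi^{-1}(s)$ modulo $\pi^{k-e}$. By a recursive call, find a $(k-e)$-reduced fraction $[H:F]$ of least degree $r$ that generates them.
\item Return the composite of $[a:b]$ with $[H:F]$.
\end{enumerate}

A fraction returned in step 2 generates the sequence. Its degree is least, because it is already least modulo $\pi^e$. A fraction returned in step 4 generates the sequence by Lemma \ref{psi}. It is $k$-reduced by the Theorem of the composition, which also gives the certificate.

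Let us show that its degree $m+r$ is least. Let $[g:f]$ be a generating fraction of degree $d\le m+r$. Since $r\le n-2m$, we have $d+m\le n$. Lemma \ref{rigid} gives $g/f\equiv a/b\pmod{\pi^e}$. These two series also agree to $2m$ terms modulo $\pi^k$. Hence $g/f\equiv\Psi(\sigma')\pmod{\pi^k}$ for some $\sigma'\in\cS$. By Lemma \ref{psi}, $\sigma'$ and $\sigma$ agree to $n-2m$ terms modulo $\pi^{k-e}$. By Lemma \ref{decompose}, these terms are generated by a fraction of degree $d-m$. Therefore $d-m\ge r$.

Outside the recursive calls, all polynomials have degree $O(n)$, and we need $O(n)$ terms of each series. It suffices to know $[a:b]$ modulo $\pi^{2k}$. Thus this part costs $\sO(nk)$. The recursion has depth $\lceil\log_2k\rceil$. At each depth the lengths are at most $n$, and the precisions add up to at most $k$. The total cost is $\sO(nk)$.
\end{proof}

\subsection{Lowest terms and division}
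\begin{corollary}\label{lowest}
Let $[g:f]$ be a fraction of degree $d\ge1$, given modulo $\pi^k$. At cost $\sO(dk)$ one can compute a $k$-reduced fraction $[a:b]$ with $a/b\equiv g/f\pmod{\pi^k}$, and a certificate. Its exponents are the exponents of $[g:f]$ that are smaller than $k$.
\end{corollary}

\begin{proof}
Apply the theorem to the first $2d$ terms of $g/f$. The result has degree at most $d$, so Lemma \ref{rigid} applies.
\end{proof}

\begin{corollary}\label{division}
Let $f,g,h\in\oo_k[x]$, with $f$ monic of degree $d$ and $g,h$ of smaller degree. At cost $\sO(dk)$ one can decide whether $zg\equiv h\pmod f$ has a solution $z\in\oo_k[x]$, and find one if it does.
\end{corollary}

\begin{proof}
Take $[a:b]$ as in Corollary \ref{lowest}, with cofactors $U,V$. The congruence says that $za/b=h/f$ in $\oo_k((x^{-1}))/\oo_k[x]$. It has no solution unless $f$ divides $bh$ in $\oo_k[x]$. In that case, let $h_1\in\oo[x]$ be a lift of the quotient. We must solve $za\equiv h_1$ modulo $\langle b,\pi^k\rangle$. Since $\pi^k\in\langle a,b\rangle$, this is possible if and only if $h_1\in\langle a,b\rangle$. Equivalently, $\pi^{-k}(Uh_1\bmod b)$ has integral coefficients, and then this polynomial is a solution.
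\end{proof}

\section{Resultants}
\subsection{Unit resultants}
We first recall the doubling form of Schur's algorithm for Toeplitz matrices \cite{hoo}, \cite{ag}. We include the argument in order to make clear that it works over $\oo_n$.

\begin{lemma}\label{schur}
Let $T=(c_{i-j})_{0\le i,j<d}$ be a matrix over $\oo_n$ whose leading principal minors $D_1,\dots,D_d$ are units. Then $\det T$ can be computed at cost $\sO(dn)$.
\end{lemma}

\begin{proof}
Put $D_0=1$ and $c=\sum_{|i|<d}c_ix^i$. Write $P[i]$ for the coefficient of $x^i$ in $P$. We construct $P_j=A_jc$ and $Q_j=B_jc$, where $\deg A_j\le j$, $A_j(0)=1$, and $B_j$ is monic of degree $j$, so that
$$P_j[1]=\dots=P_j[j]=0,\qquad Q_j[0]=\dots=Q_j[j-1]=0.$$
For $j<d$, Cramer's rule gives $P_j[0]=Q_j[j]=D_{j+1}/D_j$. Thus we may take $P_0=Q_0=c$ and
$$P_{j+1}=P_j-\frac{P_j[j+1]}{P_j[0]}\,xQ_j,\qquad Q_{j+1}=xQ_j-\frac{Q_j[-1]}{P_j[0]}\,P_j.$$
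The determinant is the product of the $P_j[0]$ for $j<d$.

The $h$ steps starting at $j$ multiply $(P_j,Q_j)$ by a $2\times2$ polynomial matrix of degree at most $h$. They depend only on the coefficients of $P_j,Q_j$ with indices in $[-h,0]$ and $[j+1,j+h]$. We compute the matrix of the first half of these steps recursively and apply it to the two ranges of coefficients. Then we compute the matrix of the second half and multiply the two matrices. Apart from the recursive calls this costs $\sO(hn)$, and the lemma follows.
\end{proof}

\begin{proposition}\label{unit}
The resultant of a $1$-reduced fraction $[g:f]$ of degree $d\ge1$ can be computed modulo $\pi^n$ at cost $\sO(dn)$.
\end{proposition}

\begin{proof}
Suppose first that $g\equiv1\pmod\pi$. Let $s_i$ be the terms of $g/f$, and let $T_g=(s_{d-1+i-j})_{0\le i,j<d}$. In the basis $x^{d-1},\dots,1$ of $\oo[x]/\langle f\rangle$, this is the matrix of the map that sends $z$ to the first $d$ terms of the fractional part of $zg/f$. Hence $\det T_g=\det T_1\cdot\res(f,g)$. The matrix $T_1$ is lower unitriangular, and $T_g\equiv T_1\pmod\pi$. Thus $\res(f,g)=\det T_g$, and Lemma \ref{schur} applies.

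In general, we run Euclid's algorithm modulo $\pi$, with monic remainders $r_i$ of degrees $d_i$:
$$r_0=f,\qquad c_0r_1=g,\qquad r_{i-1}=q_ir_i+c_ir_{i+1}\quad(1\le i\le\ell).$$
Here the $c_i$ are units, $r_\ell=1$ and $r_{\ell+1}=0$. Only the $q_i$ and $c_i$ are computed. Lift them to monic polynomials $Q_i$ and units $C_i$, and define
$$R_{\ell+1}=0,\qquad R_\ell=1,\qquad R_{i-1}=Q_iR_i+C_iR_{i+1}.$$
The degrees of the $Q_i$ add up to $d$. A balanced product of $2\times2$ matrices therefore gives $R_0$ and $R_1$ at cost $\sO(dn)$. By construction,
$$\res(R_0,R_1)=\prod_{1\le i<\ell}(-1)^{d_{i-1}d_i}C_i^{d_i}.$$
Let $w=g\,(C_0R_1)^{-1}$ in $\oo[x]/\langle f\rangle$ and $w'=fR_0^{-1}$ in $\oo[x]/\langle R_1\rangle$. Then
$$\res(f,g)=C_0^d\,\res(f,w)\,\res(R_1,w')\,\res(R_0,R_1).$$
Both $w$ and $w'$ are congruent to $1$ modulo $\pi$, so the two middle factors are covered by the first case.
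\end{proof}

\subsection{Theorem of the resultant}
\begin{theorem}[Theorem of the resultant]\label{thres}
Let $[g:f]$ be a $k$-reduced fraction of degree $d\ge1$, given modulo $\pi^{k+n-1}$, where $n\ge1$. Its exponents, their sum $\delta$, and the unit $\pi^{-\delta}\res(f,g)$ modulo $\pi^n$ can be computed at cost $\sO(d(k+n))$.
\end{theorem}

\begin{proof}
By Lemma \ref{perturb}, we may work with any lift of the input. For $k=1$ all exponents vanish, and we use Proposition \ref{unit}.

Let $k>1$ and $e=\lceil k/2\rceil$. We apply Corollary \ref{lowest} modulo $\pi^e$, and then the Theorem of the lifting to $s=g/f$. We obtain an $e$-reduced fraction $[a:b]$, of some degree $m$, with $g/f\in a/b+\pi^ex^{-2m}\cS$. By Lemma \ref{decompose}, $[g:f]$ is the composite of $[a:b]$ with the fraction $[H:F]$ of degree $d-m$ given by (\ref{back}). Both fractions are computed modulo $\pi^{k+n}$ at cost $\sO(d(k+n))$.

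By item 1 of the Theorem of the composition, $\res(F,H)\ne0$. By item 2, $[H:F]$ is $(k-e)$-reduced. We treat $[a:b]$ and $[H:F]$ recursively, with the same $n$, omitting fractions of degree zero. The same two items give the exponents and the resultant of $[g:f]$.

The depth of the recursion is at most $\lceil\log_2k\rceil$. At each depth the degrees add up to at most $d$. This gives the stated cost.
\end{proof}

\begin{corollary}\label{trunc}
Let $f,g\in\oo_k[x]$ have formal degrees between $1$ and $d$. The determinant of their Sylvester matrix can be computed at cost $\sO(dk)$. If $f$ is monic, so can its discriminant, and the Smith form of multiplication by $g$ on $\oo_k[x]/\langle f\rangle$.
\end{corollary}

\begin{proof}
Let $f$ be monic. We reduce $g$ modulo $f$ and take $[a:b]$ as in Corollary \ref{lowest}. The theorem, applied to $[a:b]$, gives all exponents of $[g:f]$ smaller than $k$, and hence the Smith form. If $\deg b<\deg f$, the resultant vanishes modulo $\pi^k$. Otherwise every lift of $[g:f]$ is $k$-reduced, and we apply the theorem to one of them, with $n=k$. Up to sign, the discriminant is the case $g=df/dx$.

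For general $f\ne0$, we extract the content and a unit, and assume that $f$ is monic modulo $\pi$. Then $f=wf_0$, with $f_0$ monic and $w\equiv1\pmod\pi$. This factorization is found by Hensel's iteration at cost $\sO(dk)$. Indeed, if division by an approximation $f_0$ gives $f=wf_0+r$, with $\pi^j\mid r$, then $f_0+(rw^{-1}\bmod f_0)$ divides $f$ modulo $\pi^{2j}$.

Regarded as a resultant of binary forms, the Sylvester determinant is the product of those of $f_0,g$ and of $w,g$. The first has been treated. The second changes at most by a known sign when we reverse the coefficients of $w$ and $g$. The reverse of $w$ has an invertible leading coefficient, so we are again in the monic case.
\end{proof}

\begin{corollary}\label{valuation}
Let $[g:f]$ be a fraction of degree $d\ge1$ with nonzero resultant, and let $\la$ be its largest exponent. Then $\delta=v(\res(f,g))$ and $\pi^{-\delta}\res(f,g)\bmod\pi^n$ can be computed at cost $\sO(d(\la+n))$, without knowing $\la$ in advance.
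\end{corollary}

\begin{proof}
Apply Corollary \ref{lowest} with $k=1,2,4,\dots$, until the fraction returned has degree $d$. This happens as soon as $k>\la$. Then apply the theorem.
\end{proof}

For $\oo=\F[[t]]$, the number $\delta$ is the total intersection multiplicity of the curves $f=0$ and $g=0$ on the line $t=0$. The number $\la$ is the least integer with $t^\la\in\langle f,g\rangle$.

\subsection{An example}
Take $\oo=\Z_2$ and
$$f=x^4+x^3+x^2+4x-2,\qquad g=2x^3+3x^2+3x+9.$$
The leading coefficient of $g$ is not a unit, so Euclid's algorithm fails at the first division. Modulo $2$, the fraction $[g:f]$ has lowest terms $[1:x^2]$. Here $e=1$, $m=2$, and the cofactors are $U=2$, $V=0$.

The first four terms of $g/f$ are $2,1,0,0$. The first step of the lifting has $z=x^3$, $\beta=0$ and $\alpha=2x$. It gives $[a:b]=[2x+1:x^2]$, which is already exact. Its cofactors are $U=2-4x$ and $V=8$. From (\ref{back}) we get
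$$H=1,\qquad F=x^2+x+1.$$
Both $[a:b]$ and $[H:F]$ have resultant $1$. Hence $\res(f,g)=4$, the exponents are $0,0,1,1$, and $\Z_2[x]/\langle f,g\rangle\simeq(\Z/2\Z)^2$ as a group. By Lemma \ref{perturb}, the data modulo $4$ determine the valuation of the resultant, although the resultant vanishes modulo $4$.

\subsection{Arbitrary moduli}\label{secN}
We treat a composite modulus as if it were prime, and follow the largest branch whenever it splits. This is the directed evaluation of J.~van der Hoeven and G.~Lecerf \cite{hl}; we adapt it to moduli with repeated factors. We also use a theorem of D.~J.~Bernstein \cite{ber}: in softly linear time, two positive integers can be written as products of powers of the members of a common set of pairwise coprime integers.

\begin{theorem}\label{thN}
Let $N\ge2$ be any integer. For inputs of degree or length at most $d$ over $\Z/N\Z$, each of the following tasks can be done deterministically in $\sO(d\log N)$ bit operations:
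\begin{enumerate}
\item computing the resultant of two polynomials;
\item computing the Smith form of multiplication by $g$ modulo a monic $f$;
\item solving $zg\equiv h\pmod f$ for monic $f$, or showing that there is no solution;
\item finding a recurrence of least degree for a sequence.
\end{enumerate}
\end{theorem}

\begin{proof}
For task 1 we first lift $f\ne0$ to $\Z[x]$ and extract its content. After this, the primality of $\pi$ enters our algorithms in only one way. An element of $\oo_1$ is tested for being zero, and it is treated as a unit if it is not. Such tests occur in the Euclidean algorithm and in finding the degree of $f$ modulo $\pi$.

Suppose that $\pi$ is not prime, but that every tested element is zero or a unit. Then the Euclidean algorithm is valid over $\oo_1$, and it reduces to the same computation over the residue field. In particular, the degree found for $k=1$ in Theorem \ref{threc} is still least. Sections 1 and 2 allow any nonzero $\pi$ in the maximal ideal, so all outputs are correct. The exponents computed in Theorem \ref{thres} are then integers, by induction.

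A \emph{job} is a pair of integers $(\pi,k)$, with $\pi\ge2$ and $k\ge1$, such that $\pi^k$ divides $N$ and is coprime to $N/\pi^k$. We start with the job $(N,1)$. A job runs the algorithm simultaneously over the rings $\Z_p$ with $p\mid\rho$, using the same element $\pi$ in all of them. Here $\rho$ is a divisor of $\pi$ coprime to $\pi/\rho$, and initially $\rho=\pi$. Computing modulo $\pi^j$ in these rings means computing in $\Z/\rho^j\Z$, where $\pi/\rho$ is a unit. A unit of cost is thus $\sO(\log\pi)$ bit operations.

When an element $c$ is tested, we compute $\gamma=\gcd(c,\rho)$ and apply Bernstein's theorem to $\gamma$ and $\rho/\gamma$. We obtain a factorization into pairwise coprime factors
$$\rho=\rho_0\,\rho_1\prod_i\tau_i^{j_i}.$$
Here $\rho_0$ collects the members of the coprime set that divide only $\rho/\gamma$, and $\rho_1$ those that divide only $\gamma$. The $\tau_i$ divide both, so $j_i\ge2$. Then $c$ is a unit modulo $\rho_0$ and zero modulo $\rho_1$.

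At most one of $\rho_0,\rho_1$ exceeds $\sqrt\pi$. If there is one, it becomes the new $\rho$, and the job continues with the corresponding answer. Earlier answers and choices of lifts remain valid. If there is none, the job is abandoned. In both cases, each discarded factor greater than $1$ gives a new job: $(\rho_0,k)$, $(\rho_1,k)$ or $(\tau_i,j_ik)$.

A job that ends solves the problem modulo $\rho^k$. The two final divisibility checks of Corollary \ref{division} are made modulo this number and need no splitting. A job makes $\sO(dk)$ tests, and it takes $\sO(d\log\pi^k)$ bit operations in all.

Every job created by $(\pi,k)$ has first entry at most $\sqrt\pi$. Hence there are at most $1+\log_2\log_2N$ generations of jobs. In each generation the moduli $\pi^k$ are pairwise coprime divisors of $N$. We reduce the input modulo all of them by a remainder tree, so a generation takes $\sO(d\log N)$ bit operations.

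The moduli $\rho^k$ of the completed jobs are pairwise coprime, and their product is $N$. We assemble the results by fast Chinese remaindering \cite[Ch.~10]{gg}. For task 4, we first multiply the recurrences by powers of $x$ so that they all have the largest of their degrees. This degree is least modulo $N$, since it is least modulo one of the factors.
\end{proof}

\end{document}
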